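# Metastability beyond the correlation length in a simple model: the return to convexity of the one-dimensional φ⁴ theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restricting fluctuations, through a finite system size $L$ or an infrared cutoff, gives a meaning to metastable states that are absent in the thermodynamic limit. We ask on what scale these states disappear in the one-dimensional $\varphi^4$ theory at low temperature. This scale is not the correlation length $\xi$ but a much larger length, $\ell\propto T^{-1/3}\xi^{4/3}$. We prove that the finite-size effective potential keeps its side minima up to $L=\alpha_s\ell$ and is strictly convex beyond $L=\alpha_c\ell$, where $\alpha_s$ and $\alpha_c$ are pure numbers fixed by an explicit scaling function. For the running effective action with a mass-like regulator, we show that the all-orders ansatz conjectured by Rulquin *et al.* holds between the two wells, with coefficients known in closed form. It breaks down in a boundary layer controlled by the same length $\ell$.

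## I. INTRODUCTION

Much of what is known about metastability in glassy systems comes from free-energy profiles measured on small samples. A secondary minimum in such a profile is taken as the trace of a metastable state, and it is tempting to read the size at which it disappears as a correlation length. This interpretation involves rare, nonperturbative fluctuations and is best examined in a model where they can be fully controlled.

Rulquin, Urbani, Biroli, Tarjus and Tarzia [1] proposed as a benchmark the $\varphi^4$ theory on a ring of length $L$,

$$
H_L[\varphi]=\int_0^L dx\Big[\frac c2(\partial_x\varphi)^2+V(\varphi)\Big],\qquad V(\varphi)=\frac r4(\varphi^2-1)^2 . \tag{1}
$$

At low temperature $T=1/\beta$, order is destroyed by dilute kinks of energy $S^\star=\sqrt{8rc/9}$, and $\ln\xi\simeq\beta S^\star$. We take up two issues raised by their study.

The first concerns the finite-size, or constraint [2], effective potential $U_L(\phi)=-(\beta L)^{-1}\ln P_L(\phi)$, where $P_L$ is the distribution of the spatial average of the field. Ref. [1] argued that the central barrier vanishes for $L\simeq\xi$, that the side minima fade at some larger, unspecified size, and that convexity requires $L\to\infty$. Its instanton formula, like the Ising scaling functions [3] and the rigorous sharp-interface limit [4], represents the side minima by delta peaks and so cannot decide their fate. Two related results are known. For the lattice Ising chain, Pemmasani [5] located the crossing between the fully ordered and central magnetization bins, at a size logarithmically larger than $\xi$. For a diffusing run-and-tumble particle, Malakar *et al.* [6] observed a passage from a multimodal to a unimodal distribution.

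We determine the three sizes at which the barrier, the side minima and the nonconvexity disappear, for the model (1) with all fluctuations included. The first is of order $\xi\ln\xi$. The other two are finite and proportional to $\ell$, a scale that to our knowledge has not been identified before.

The second issue concerns the nonperturbative renormalization group (NPRG) [7]. Ref. [1] checked through fourth order that truncated derivative expansions are inconsistent with the low-temperature vertices. It inferred that this holds at any order and conjectured that the exact action depends only on $\phi$ and $\partial\phi$. Later work has dealt with truncated flows. These have been solved numerically [8], and with field reparametrizations they give the instanton exponent to about 1% [9]. Near the lower critical dimension, their fixed points develop a boundary layer [10]. We work instead with the untruncated action, establish the inconsistency at every order, and find where the conjecture holds and where it fails.

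Sections II and III treat these issues in turn, and technical estimates are collected in the appendices. Throughout, $r$ and $c$ are fixed and $T\to0$. The sign $\simeq$ means that a ratio tends to one, and $C,\kappa$ denote positive constants independent of $T$, $L$ and the source.

## II. THE FINITE-SIZE EFFECTIVE POTENTIAL

### A. The shape of $U_L(\phi)$ and the length $\ell$

We begin with an intuitive argument. Let $\varepsilon=1/(2\xi)$ be the kink density and $M=\int\varphi\,dx$ the total magnetization. Without kinks, $M$ is Gaussian around $\pm L\phi_0$, with width

$$\delta=\sqrt{L\chi_0}.$$

Here $\phi_0\simeq1$ and $\chi_0\simeq1/(2\beta r)$ are the magnetization and susceptibility of a single well, defined precisely in Eq. (8).

A reversed droplet has weight $\varepsilon^2$ per unit position and length. Only droplets that change $M$ by less than $\delta$ can fill in the flank of the Gaussian peak, since larger ones carry the configuration to other values of $M$. The total weight of these small droplets is

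$$
\lambda=\frac{L\varepsilon^2\delta}{2\phi_0}=\Big(\frac L\ell\Big)^{3/2},\qquad 
\ell=\Big(\frac{4\phi_0^2}{\varepsilon^4\chi_0}\Big)^{1/3}\simeq4(2\beta r)^{1/3}\xi^{4/3}. \tag{2}
$$

One therefore expects the peak to survive until $L\sim\ell$. We will show that its shape is

$$
f_\lambda(y)=g(y)+\int_0^\infty dt\,g(y-t)\,\nu(t),\qquad \nu(t)=\sum_{n\ge1}\frac{\lambda^nt^{n-1}}{n!\,(n-1)!}, \tag{3}
$$

where $y=(L\phi_0-M)/\delta$ and $g$ is the standard Gaussian density. The two-sided Laplace transform of $f_\lambda$ is $\exp(s^2/2+\lambda/s)$ for ${\rm Re}\,s>0$.

Let $\lambda_s$ be the infimum of the $\lambda$ for which $f_\lambda$ is nondecreasing, and $\lambda_c$ the infimum of those for which it is log-concave. Appendix D shows that each property holds strictly above its threshold, and that

$$
0.61<\alpha_s\equiv\lambda_s^{2/3}<0.63,\qquad 1<\alpha_c\equiv\lambda_c^{2/3}<2 . \tag{4}
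$$

Our main result is the following. *Fix $\eta>0$. For $T$ small enough and all $L\ge\beta^7$:*

**(i) Side minima.** *If $L\le(\alpha_s-\eta)\ell$, then $U_L$ has local minima at $\pm\phi_0+O(\delta/L)$. If $L\ge(\alpha_s+\eta)\ell$, then $U_L'(\phi)>0$ for all $\phi>0$.*

**(ii) Convexity.** *If $L\le(\alpha_c-\eta)\ell$, then $U_L$ is not convex. If $L\ge(\alpha_c+\eta)\ell$, then $U_L''(\phi)>0$ for all real $\phi$.*

**(iii) Barrier.** *Let $\Delta_L$ be $U_L(0)$ minus the value of $U_L$ at the side minima, and let $\zeta=\varepsilon L$. When $T\to0$ with $L/\ell\to0$,*

$$
\beta L\Delta_L=\frac32\ln\frac\ell L-\ln\frac{\sqrt{8\pi}\,I_1(\zeta)}{\zeta}+o(1), \tag{5}
$$

*where $I_1$ is a modified Bessel function. In particular, $\Delta_L$ changes sign at $L=\xi\,[\ln(4\beta r\xi)+o(1)]$.*

The rest of this section proves these statements.

### B. The transfer operator in a complex source

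The unnormalized density $\mathcal P(M)\propto P_L(M/L)$ is given by the transfer-operator formula [11]

$$
\mathcal Z(z)=\int dM\,\mathcal P(M)e^{zM}={\rm Tr}\,e^{-L(\mathcal H-z\varphi)},\qquad 
\mathcal H=-\frac{\partial_\varphi^2}{2\beta c}+\beta V+{\rm const}. \tag{6}
$$

The gap of $\mathcal H$ is $1/\xi$, and we choose the constant so that the lowest eigenvalues are $e_{0,1}=\mp\varepsilon$. We use the standard semiclassical results for a double well [12]: $\ln\xi\simeq\beta S^\star$, the next eigenvalues $e_{2,3}$ tend to $\Omega=\sqrt{2r/c}$, and the low eigenfunctions approach even and odd combinations of oscillator states in the two wells.

Three estimates will be needed. First, in a disk $|z|\le z_0$ independent of $T$ (Appendix A),

$$
\mathcal Z(z)=e^{L\Lambda_+}+e^{L\Lambda_-}+O(e^{-\Omega L/2}),\qquad \Lambda_\pm=a(z)\pm\sqrt{\varepsilon^2+w(z)^2}, \tag{7}
$$

where the root has nonnegative real part. The functions $a$ and $w$ are analytic, real on the real axis, and respectively even and odd. Uniformly in $T$,

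$$
a(z)=\tfrac12\chi_0z^2+O(z^4),\qquad w(z)=\phi_0z+O(z^3). \tag{8}
$$

Second, set $z_1=\beta^{-2}$ and take $z=h+iu$ with $0\le h\le z_1$ and $|u|\le z_1$. Define

$$
\rho=\sqrt{\varepsilon^2+w(h)^2},\qquad N=L\varepsilon^2/\rho,\qquad B=L\chi_0\rho^2,\qquad v=u/\rho .
$$

Physically, $N$ is the mean number of kinks in the source $h$, and $B$ measures the fluctuations within a well. Then (Appendix A)

$$
\begin{aligned}
L[{\rm Re}\,\Lambda_+(z)-\Lambda_+(h)]&\le-\kappa N\frac{v^2}{1+v^2}-\frac{Bv^2}4,\\
L[{\rm Re}\,\Lambda_-(z)-\Lambda_+(h)]&\le-L\rho-\frac{Bv^2}4 .
\end{aligned} \tag{9}
$$

Third, for the same $h$ and $j=0,1,2$ (Appendix B),

$$
\int_{|u|>z_1}du\,|u|^j\,|\mathcal Z(h+iu)|\le C\beta^{3/2}e^{-\kappa L/\beta^5}\mathcal Z(h). \tag{10}
$$

For $L\ge\beta^7$, the factors $e^{-\kappa L/\beta^5}$ and $e^{-\Omega L/2}$ are smaller than any power of $\varepsilon/L$. In the inversion integrals below we may therefore keep only $|u|\le z_1$ and drop the remainder in Eq. (7).

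### C. The vicinity of the side minima

Let $\beta^7\le L\le C\ell$. We invert Eq. (6) along $z=s/\delta$ with ${\rm Re}\,s=1$. In this range $\varepsilon\delta\to0$, $L/\delta^3\to0$ and $z_1\delta\to\infty$. At fixed $s$, Eqs. (7) and (8) give

$$
L[\Lambda_+(z)-\phi_0z]=\frac{L\chi_0z^2}2+\frac{L\varepsilon^2}{2\phi_0z}+o(1)=\frac{s^2}2+\frac\lambda s+o(1).
$$

By Eq. (9), the integrand is dominated by $Ce^{-({\rm Im}\,s)^2/4}$, and the term with $\Lambda_-$ carries an extra factor $e^{-L\rho}\to0$. Dominated convergence yields

$$
\delta\,\mathcal P(L\phi_0-y\delta)-f_\lambda(y)\longrightarrow0, \tag{11}
$$

together with its first two derivatives in $y$, uniformly for bounded $y$ and $\lambda$.

For $\lambda<\lambda_s$, the derivative $f_\lambda'$ is positive for $y<0$ (Appendix D) and negative somewhere, so $f_\lambda$ has a local maximum. For $\lambda<\lambda_c$, $(\ln f_\lambda)''$ is positive somewhere. Equation (11) and compactness in $\lambda$ then give the first halves of (i) and (ii).

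### D. The barrier

The periodic Ising scaling function [3] amounts to the identity

$$
2\cosh\big(L\sqrt{\varepsilon^2+w^2}\big)=\int\pi(dm)\,e^{Lwm},
$$

where $\pi$ consists of unit masses at $m=\pm1$ and the density $\zeta I_1(\zeta\sqrt{1-m^2})/\sqrt{1-m^2}$ on $(-1,1)$. Up to the negligible errors just discussed,

$$
\mathcal P(0)=\int\pi(dm)\,\mathcal K(m),\qquad \mathcal K(m)=\int_{-iz_1}^{iz_1}\frac{dz}{2\pi i}\,e^{L[a(z)+mw(z)]}.
$$

Moving the segment to ${\rm Re}\,z=-{\rm sgn}(m)/\delta$ and using Eq. (A2) gives

$$|\mathcal K(m)|\le C\delta^{-1}e^{-|m|L/2\delta}+Ce^{-\kappa L/\beta^5}.$$

The two point masses are thus negligible.

Now put $m=y\delta/L$. At fixed $y$, we have $\delta\,\mathcal K\to g(y)$. The density of $\pi$ is largest at $m=0$, and its ratio to that value tends to one because $\zeta m^2=\varepsilon\chi_0y^2\to0$. By dominated convergence,

$$
\mathcal P(0)\simeq\varepsilon I_1(\zeta). \tag{12}
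$$

For $\lambda\to0$, Eq. (11) gives a side peak of height $\simeq1/(\sqrt{2\pi}\,\delta)$. The ratio of the two heights is Eq. (5). For large $\zeta$ this ratio is $\simeq e^{-\zeta}/\sqrt{\varepsilon\chi_0}$, which locates the change of sign and completes (iii).

### E. Convexity away from the side minima

It remains to exclude nonconvex regions outside the window covered by Eq. (11), for arbitrarily large $L$. We now assume $\lambda\ge\lambda_s$.

Each $M\ge0$ is the mean magnetization for a unique source $h\ge0$. Tilting $\mathcal P$ by $e^{hM}$ does not change $(\ln\mathcal P)''$. To obtain $U_L''(M/L)>0$, it thus suffices that the tilted density have a negative second derivative at its mean, that is,

$$
\int du\,u^2\,\Psi(u)>0,\qquad \Psi(u)=e^{-iuM}\frac{\mathcal Z(h+iu)}{\mathcal Z(h)} . \tag{13}
$$

Appendix C proves this for all $h\ge z_1$.

For $h\le z_1$, let $\sigma^2=L\Lambda_+''(h)$. Since $L\rho\ge L\varepsilon\ge\kappa\varepsilon^{-1/3}$, Eq. (7) gives $M=L\Lambda_+'(h)+o(1)$. Appendix A also gives

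$$
\sigma^2\rho^2\simeq N+B,\qquad L\rho^3|\Lambda_+'''(h+iu)|\le C(N+B)\quad(|v|\le\tfrac14). \tag{14}
$$

Consider any sequence with $T\to0$ and $N+B\to\infty$. By Eq. (14), $\Psi(t/\sigma)\to e^{-t^2/2}$ at fixed $t$. For $|v|\le1$, Eq. (9) bounds the $\Lambda_+$ term by $Ce^{-\kappa t^2}$. Since $L\rho\ge(N+B)/2$, the region $|v|>1$ and the $\Lambda_-$ term together contribute at most

$$C(N+B)^{3/2}B^{-3/2}e^{-\kappa(N+B)}$$

to $\sigma^3\int u^2|\Psi|\,du$. The factor $B^{-3/2}$ is controlled by the identity

$$
N^2B=4\phi_0^2\lambda^2, \tag{15}
$$

which holds for every $h$ and gives $B^{-3/2}\le CN^3$. Hence $\sigma^3\int u^2\Psi\,du\to\sqrt{2\pi}$. There is therefore a constant $K_0$ such that Eq. (13) holds at low $T$ whenever $N+B\ge K_0$.

If instead $N+B<K_0$, Eq. (15) shows that $\lambda$ is bounded and that $B$ stays away from $0$ and $\infty$. The same is then true of $s=h\delta$. Differentiating $\Lambda_+$ gives $y=\lambda/s^2-s+o(1)$, which is bounded. Any nonconvexity thus lies within the range of Eq. (11).

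For $\lambda>\lambda_c$ we have $(\ln f_\lambda)''<0$ in that range, which proves (ii). For $\lambda>\lambda_s$ we have $f_\lambda'>0$, so $U_L'>0$ in the window. Since $U_L'(0)=0$ and $U_L$ is strictly convex on the rest of the half-line $\phi\ge0$, (i) follows.

## III. NONPERTURBATIVE RG

We now take $L\to\infty$ and use the Callan–Symanzik regulator $R_k=k^2$, as in the analytical tests of Ref. [1]. For fixed $k^2<r$, the potential $V+k^2\varphi^2/2$ is again a quartic double well. Section II B applies with $k$-dependent $\varepsilon$, $\xi$, $\chi_0$ and $\ell$, and with $\phi_0^2\simeq1-k^2/r$.

Let $\tilde\Gamma_k=\Gamma_k+\frac{\beta k^2}{2}\int\phi^2$ be the Legendre transform of the regularized theory. The exact flow equation [7] reads

$$
\frac{\partial\Gamma_k}{\partial k^2}=\frac\beta2\int dx\,G(x,x),\qquad G=\big(\tilde\Gamma_k^{(2)}\big)^{-1}. \tag{16}
$$

### A. The running effective action between the wells

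Fix $m=\phi/\phi_0$ in $(-1,1)$, which corresponds to a source $h=O(\varepsilon)$. The projector on the lowest doublet then differs by $O(\varepsilon)$ from its value at $h=0$. On the doublet, $\mathcal H-h\varphi$ acts as $-\varepsilon\sigma_x-\phi_0h\sigma_z+O(\varepsilon^2)$, with $\sigma_{x,z}$ the Pauli matrices. Higher states decay over distances of order one. The moments of $\varphi$ at separations of order $1/\varepsilon$ therefore converge to those of a two-state system.

Connected functions are bounded by $Ce^{-2\varepsilon t}$, where $t$ is the largest gap between consecutive points. Their Fourier transforms at momenta of order $\varepsilon$ thus converge too, with all momentum derivatives. The same holds for each 1PI vertex, which is a finite combination of connected functions and inverse propagators.

The two-state Legendre transform can be found for an arbitrary source $J(x)$. The right and left transfer vectors obey

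$$\partial\psi_\pm=\varepsilon\psi_\mp\pm\phi_0J\psi_\pm,\qquad \partial\bar\psi_\pm=-\varepsilon\bar\psi_\mp\mp\phi_0J\bar\psi_\pm,$$

with $\bar\psi_\pm\psi_\pm=(1\pm m)/2$. In terms of $\theta=\ln(\bar\psi_+/\bar\psi_-)$,

$$
\partial m=2\varepsilon(\sinh\theta-m\cosh\theta),\qquad \phi_0J=\varepsilon\sinh\theta-\tfrac12\partial\theta .
$$

These are the stationarity conditions of $\int[\frac12\theta\,\partial m-\varepsilon(\cosh\theta-m\sinh\theta)-\phi_0Jm]$. We shift $\theta$ by ${\rm artanh}\,m$, drop a total derivative and eliminate $\theta$. Up to a constant, the result is

$$
\tilde\Gamma_k=\int dx\;n\,F\Big(\frac{\partial\phi}{2\phi_0n}\Big),\qquad F(y)=y\,{\rm arsinh}\,y-\sqrt{1+y^2}, \tag{17}
$$

with $n=\varepsilon\sqrt{1-m^2}$. As a two-state functional, Eq. (17) is known: it is the continuum form of Percus's Ising functional [13] and the path Lagrangian of independent spin flips [14].

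The argument above shows that Eq. (17) generates every vertex of the $\varphi^4$ theory in this regime, up to $o(\varepsilon)$. This proves the conjecture of Ref. [1] between the wells. Since $F''=(1+y^2)^{-1/2}$, the coefficient of $(\partial\phi)^{2j}/(2j)!$ is

$$
Y_{2j}=(-1)^{j-1}\frac{[(2j-3)!!]^2}{(2\phi_0)^{2j}\,n^{2j-1}} . \tag{18}
$$

The cases $j=1,2$ agree with Ref. [1]. The series has radius of convergence $|\partial\phi|=2\phi_0n$.

### B. Truncations of arbitrary order

Equation (17) is the exact effective action of a field with values $\pm\phi_0$. Its propagator therefore satisfies $G(x,x)=\phi_0^2-\phi(x)^2$ for any profile. All gradient terms cancel on the right-hand side of Eq. (16), which explains the cancellation observed in Ref. [1].

Now discard the terms beyond $(\partial\phi)^{2j}$. The Hessian has the form $-\partial\mathcal A\,\partial+\mathcal B$, so that $G(x,x)=(4\mathcal{AB})^{-1/2}$ plus terms with derivatives of $\mathcal A$ and $\mathcal B$. Up to order $2j$ in gradients, the truncation only changes $\mathcal A$, by $-Y_{2j+2}(\partial\phi)^{2j}/(2j)!$. Thus $G(x,x)$ acquires the uncancelled term

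$$(\phi_0^2-\phi^2)\,\frac{Y_{2j+2}}{2Y_2}\,\frac{(\partial\phi)^{2j}}{(2j)!}.$$

With Eq. (18), the truncated flow evaluated on the exact coefficients requires

$$
\frac{\partial\ln|Y_{2j}|}{\partial k^2}\simeq-\frac\beta2\,(2j-1)^2\,\phi_0^2\sqrt{1-m^2}\;\xi . \tag{19}
$$

The right-hand side is exponentially large in $\beta$, whereas the true $\ln|Y_{2j}|$ changes by $O(\beta)$ over a fixed interval of $k$. The exact action therefore violates the truncated flow at every order $j\ge1$, by a relative amount that grows with $j$.

### C. The boundary layer

Near $\phi=\phi_0$, fluctuations within the well compete with the kinks, as in Sec. II. Take $h=s/\sqrt{\ell\chi_0}$ with $s>0$ fixed. Equations (7) and (8) give

$$
\phi=\Lambda_+'(h)=\phi_0+\sqrt{\frac{\chi_0}\ell}\Big[s-\frac1{s^2}+o(1)\Big],\qquad \Lambda_+''(h)\simeq\chi_0\Big(1+\frac2{s^3}\Big). \tag{20}
$$

The propagator is $G(p)=\sum_{i\ge1}2\omega_i|\langle i|\varphi|0\rangle|^2/(p^2+\omega_i^2)$, where the states and excitation energies $\omega_i$ are those of $\mathcal H-h\varphi$. Here $\omega_1=2\rho\simeq2\phi_0h$.

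For $p=O(\omega_1)$, the terms with $i\ge2$ sum to $\chi_0[1+o(1)]$. Indeed, the ground state lies in the unperturbed doublet up to $O(h)$, parity removes the cross term, and each member of the doublet gives this value by Appendix A. The weight of the term $i=1$ then follows from $G(0)=\Lambda_+''(h)$, so that

$$
\tilde\Gamma_k^{(2)}(p)\simeq\frac1{\chi_0}\,\frac{1+p^2/\omega_1^2}{1+2/s^3+p^2/\omega_1^2},\qquad 
Y_2\simeq\frac{\ell}{2\phi_0^2}\,\frac{s}{(s^3+2)^2}. \tag{21}
$$

An action that depends only on $\phi$ and $\partial\phi$ has a two-point vertex exactly quadratic in $p$. The conjectured ansatz thus fails at leading order in this layer, whose width is $\sqrt{\chi_0/\ell}\propto(T/\xi)^{2/3}$. For small $s$, $Y_2$ matches Eq. (18). It then peaks at $s^3=2/5$ with a value of order $\ell$, far above its value of order $\xi$ at $\phi=0$.

## IV. DISCUSSION AND CONCLUDING REMARKS

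In this model the barrier vanishes at $L\sim\xi\ln\xi$, the side minima at $L\simeq\alpha_s\ell$, and the last nonconvex region at $L\simeq\alpha_c\ell$. The ratio $\ell/\xi$ diverges exponentially at low temperature. The Ising mapping misses this scale because it sets $\chi_0=0$, which sends $\ell$ to infinity. For finite-size studies of glasses, the example shows that a secondary minimum can persist far beyond the correlation length.

Small systems nonetheless contain the full information. For $\beta^7\le L\ll\xi$, Eq. (5) shows that $\beta L\Delta_L$ has no true plateau and decreases as $-\frac32\ln L$. The curvature of $U_L$ at a side minimum is $\simeq1/(\beta\chi_0)$. A single system size thus gives the correlation length with its prefactor,

$$
\xi\simeq\big(\pi\chi_0L^3/32\big)^{1/4}\,e^{\beta L\Delta_L/2}.
$$

Our NPRG results are restricted to the Callan–Symanzik regulator. They also do not provide a closed flow that predicts $S^\star$. The parameter $\varepsilon$ drops out of $G(x,x)$ at leading order, so its flow depends on corrections that Eq. (17) omits. Finding such a closure remains open, and Eqs. (18) and (21) give exact tests for any candidate.

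## APPENDIX A: Reduction to the lowest doublet

As quadratic forms, $\varphi^2\le C(\mathcal H+1)$. Hence $\|\varphi(\mathcal H-E)^{-1}\|\le C$ whenever $|E|\ge\Omega/4$ and ${\rm Re}\,E\le\Omega/2+|{\rm Im}\,E|$. For $|z|\le z_0$, the Neumann series for the resolvent of $\mathcal H-z\varphi$ converges in this region. The circle $|E|=\Omega/4$ then encloses exactly two eigenvalues $-\Lambda_\pm$, with an analytic projector $\Pi(z)$.

Integration along the wedge ${\rm Re}\,E=\Omega/2+|{\rm Im}\,E|$ gives $\|e^{-L(\mathcal H-z\varphi)}(1-\Pi)\|\le Ce^{-\Omega L/2}$ for $L\ge1$. By the Feynman–Kac formula, the trace norm of $e^{-(\mathcal H-z\varphi)}$ is at most ${\rm Tr}\,e^{-(\mathcal H-\varphi\,{\rm Re}\,z)}$. The Golden–Thompson inequality bounds this by $C\sqrt\beta\int d\varphi\,e^{-\beta V+z_0|\varphi|}\le C$. This gives the remainder in Eq. (7).

The symmetric combinations $a=(\Lambda_++\Lambda_-)/2$ and $b=(\Lambda_+-\Lambda_-)^2/4$ are analytic, even and uniformly bounded, with $a(0)=0$ and $b(0)=\varepsilon^2$. Writing $\varphi_{ni}$ for matrix elements between eigenstates of $\mathcal H$, second-order perturbation theory gives

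$$
\chi_0\equiv a''(0)=\sum_{i=0,1}\sum_{n\ge2}\frac{|\varphi_{ni}|^2}{e_n-e_i},\qquad \phi_0^2\equiv\frac{b''(0)}2=|\varphi_{01}|^2+O(\varepsilon)\simeq1. \tag{A1}
$$

In the harmonic limit, the second doublet exhausts the sum rule $\sum_n(e_n-e_i)|\varphi_{ni}|^2=1/(2\beta c)$. Each $i$ therefore contributes $\simeq1/(2\beta c\,\Omega^2)$, and $\chi_0\simeq1/(2\beta r)$. After reducing $z_0$, the function $w=z\sqrt{(b-\varepsilon^2)/z^2}$ is analytic, and Eq. (8) follows from Cauchy's estimates.

Write $w(h+iu)=X+iY$ for $|h|,|u|\le z_1$. Because $w$ is imaginary on the imaginary axis, Eq. (8) gives

$$
\begin{gathered}
X=h[\phi_0+O(z_1^2)],\qquad Y=u[\phi_0+O(z_1^2)],\qquad |X-w(h)|\le Cz_1u^2,\\
{\rm Re}\,a(h+iu)=a(h)-\tfrac12\chi_0u^2+O(z_1^2u^2).
\end{gathered} \tag{A2}
$$

Let $R={\rm Re}\sqrt{\varepsilon^2+(X+iY)^2}$ and $\rho_X^2=\varepsilon^2+X^2$. Squaring the root gives $(R^2-X^2)(R^2+Y^2)=\varepsilon^2R^2$, and hence

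$$
\rho_X-R\ge\frac{\varepsilon^2Y^2}{2\rho_X(\rho_X^2+Y^2)} .
$$

Now $\rho_X\simeq\rho$, $|\rho_X-\rho|\le Cz_1u^2$ and $z_1\ll\chi_0$, so the first line of Eq. (9) follows. The second line follows from ${\rm Re}\,\Lambda_-\le{\rm Re}\,a$.

Finally, differentiation gives $\Lambda_+''(h)\simeq\chi_0+\varepsilon^2/\rho^3$. For $|u|\le\rho/4$ we have $|w\pm i\varepsilon|\ge\rho/2$, so $|\Lambda_+'''|\le C(\varepsilon^2/\rho^4+1)$. Since $\rho\ll\chi_0$, this gives Eq. (14).

## APPENDIX B: Large imaginary sources

We use conditioning on a sublattice, a classical device in local limit theorems for Gibbs fields [15]. Let $h\ge0$ be arbitrary, set $\Phi=1+(h/\beta)^{1/3}$, and write $\langle\cdot\rangle$ for the average in the source $h$.

Cut the ring into $n$ equal intervals, of length $d$ between $\frac12\sqrt{c/r}$ and $\sqrt{c/r}$, and condition on the field at their ends. The intervals become independent. In each one the action is convex, because $V''\ge-r$ and $c\pi^2/d^2>r$. Marginals of log-concave measures are log-concave [16], so the magnetization $M_i$ of each interval has a log-concave law.

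Let $\sigma_i^2$ be its variance, and let $q_i$ be the conditional mean of $\int\varphi^2$ over the interval. The Cramér–Rao inequality for a shift of the field along $\sin(\pi x/d)$ gives

$$\sigma_i^2\ge\frac{\kappa}{\beta(1+q_i)}.$$

A log-concave density of variance $\sigma_i^2$ is unimodal and bounded by $1/\sigma_i$ [17]. Its characteristic function is thus at most $2/(\sigma_i|u|)$ in modulus. For $\sigma_i|u|\le4$, write the squared modulus as the mean of $\cos uD$, with $D$ the difference of two independent copies. The event $|D|\le4\sigma_i$ has probability at least $7/8$. By the density bound, the part of it where $uD$ lies within $\sigma_i|u|/40$ of $2\pi\mathbb Z$ has probability at most $1/4$. The modulus is then at most $1-\kappa\sigma_i^2u^2$. Both cases are covered by the bound $(1+\kappa\sigma_i^2u^2)^{-1/2}$.

Multiplying over intervals and using the convexity of $q\mapsto\ln[1+A/(1+q)]$ for $A>0$, we obtain

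$$
\frac{|\mathcal Z(h+iu)|}{\mathcal Z(h)}\le\Big\langle\Big(1+\frac{\kappa u^2}{\beta(1+\bar q)}\Big)^{-n/2}\Big\rangle,\qquad \bar q=\frac1n\sum_iq_i . \tag{B1}
$$

To control $\bar q$, note that $\beta V-h\varphi-\beta\Phi^2\varphi^2\ge\beta\varphi^2-C\beta\Phi^4$ and that $\mathcal Z(h)\ge\mathcal Z(0)\ge1$. Comparison with a harmonic oscillator gives $\langle e^{\beta\Phi^2\int\varphi^2}\rangle\le e^{C\beta\Phi^4L}$. Two applications of Jensen's inequality then give $\langle e^{n\bar q/\Phi^2}\rangle\le e^{C_1n}$ for a constant $C_1$. The probability that $\bar q>t\Phi^2$ is therefore at most $e^{-n(t-C_1)}$.

We split the average in Eq. (B1) at $t=C_1+1$ and reserve two inverse powers of the bracket for integrability in $u$. For $u_0^2\le\beta\Phi^2$ and $j\le2$, this gives

$$
\int_{|u|>u_0}du\,|u|^j\frac{|\mathcal Z(h+iu)|}{\mathcal Z(h)}\le C(\beta\Phi^2)^{(j+1)/2}e^{-\kappa\sigma_0^2u_0^2},\qquad \sigma_0^2=\frac L{\beta\Phi^2}. \tag{B2}
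$$

The choice $u_0=z_1$ is Eq. (10). The same estimates show that the mean magnetization is at most $CL\Phi$, and that its variance is at least $\langle\sum_i\sigma_i^2\rangle\ge\kappa\sigma_0^2$.

## APPENDIX C: Large real sources

Here we follow the Lee–Yang route to Gaussian fluctuations [18]. For ferromagnetic lattice $\varphi^4$ models, all zeros of $\mathcal Z$ are imaginary [19], and this passes to the continuum by Hurwitz's theorem. Since $\mathcal Z$ is even and entire of order at most $4/3$, we have $\mathcal Z(z)=\mathcal Z(0)\prod_i(1+z^2/\theta_i^2)$ with real $\theta_i$. The mean magnetization is $M=\sum_i2h/(h^2+\theta_i^2)$. Term-by-term comparison gives

$$
\sigma^2\equiv(\ln\mathcal Z)''(h)\le\frac Mh,\qquad |(\ln\mathcal Z)'''(h+iu)|\le\frac{16M}{h^2}\quad(|u|\le h/2).
$$

For $h\ge z_1$ we have $\Phi^3/h\le C\beta^2$. With Appendix B, this yields

$$
\kappa\le\frac{\sigma^2}{\sigma_0^2}\le C\beta^3,\qquad \frac{|(\ln\mathcal Z)'''|}{\sigma_0^3}\le\frac{C\beta^{11/2}}{\sqrt L}.
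$$

In Sec. II E, $L$ is exponentially large in $\beta$. Choose $u_0=L^{1/12}/\sigma_0$, which is smaller than both $h/2$ and $\sqrt\beta\,\Phi$. For $|u|\le u_0$, Taylor's formula gives $\Psi(u)=e^{-\sigma^2u^2/2}[1+o(1)]$ uniformly. By Eq. (B2), the remaining $u$ contribute at most $C\beta^{9/2}L^{3/2}e^{-\kappa L^{1/6}}$ to $\sigma^3\int u^2|\Psi|\,du$. Thus Eq. (13) holds for all $h\ge z_1$.

## APPENDIX D: Thresholds of the scaling function

*Monotonicity in $\lambda$.* Let $\tau=\lambda'/\lambda<1$. Comparing Laplace transforms shows that $f_\lambda$ is the convolution of $\tilde f(t)=\tau^{-1}f_{\lambda'}(t/\tau)$ with a Gaussian of variance $1-\tau^2$. If $f_{\lambda'}$ is nondecreasing, then $f_\lambda'>0$ everywhere.

An integration by parts also gives $(\ln f_\lambda)''={\rm Cov}(t,\tilde f'/\tilde f)/(1-\tau^2)$, where the covariance is taken in the normalized convolution integrand. If $f_{\lambda'}$ is log-concave, then $\tilde f'/\tilde f$ is nonincreasing and not constant, so $(\ln f_\lambda)''<0$ everywhere.

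*Bounds on $\lambda_s$ and lower bound on $\lambda_c$.* Define $G_0=1$ and $G_n(y)=\int_0^\infty dt\,t^{n-1}e^{yt-t^2/2}/(n-1)!$. Then $G_1$ is the Gaussian distribution function divided by $g$, and for $n\ge1$

$$G_n'=nG_{n+1}=yG_n+G_{n-1}.$$

It follows that

$$
\frac{f_\lambda}g=\sum_{n\ge0}\frac{\lambda^nG_n}{n!},\qquad 
D_\lambda\equiv\frac{f'_\lambda}g=-y+\sum_{n\ge0}\frac{\lambda^{n+1}G_n}{(n+1)!}.
$$

In particular $f_\lambda'>0$ for $y<0$, and $D_\lambda''$ is positive and increasing for $\lambda>0$. Ten terms of these series suffice for the values quoted below.

From $G_1(1)=3.4771$ one finds $D_{0.48}(1)<-0.02$, so $\lambda_s\ge0.48$. For $\lambda=1/2$ and $y=1$, one finds $D>0.038$, $-0.26<D'<0$ and $D''>1.3$. Therefore $D_{1/2}>0.038-0.26^2/2.6>0$ everywhere, and $\lambda_s\le1/2$.

From $G_1(2)=18.100$, the values of $f_1/g$ and its first two derivatives at $y=2$ are $47.52$, $111.63$ and $310.47$. Hence $(\ln f_1)''(2)>0.01$, and $\lambda_c>1$.

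*Upper bound on $\lambda_c$.* Write $f_\lambda=g\,(1+K)$ with $K(y)=\int_0^\infty dt\,e^{yt-t^2/2}\nu(t)$. The normalized integrand has mean $\mu=K'/K$ and variance $\mu'$. Direct differentiation gives

$$
(1+K)(\ln f_\lambda)''<\mu^2-1-K(1-\mu'). \tag{D1}
$$

The product formula for $I_1$ reads $\nu(t)=\lambda\prod_i(1+t/t_i)$, with $t_i=j_{1,i}^2/(4\lambda)$ and $j_{1,i}$ the positive zeros of $J_1$. Hence $-(\ln\nu)''\ge(t+t_1)^{-2}$. An integration by parts gives $\mu'+{\rm Cov}(t,-\nu'/\nu)=1-\lambda\mu/K$. The covariance is nonnegative, so

$$
K(1-\mu')\ge\lambda\mu. \tag{D2}
$$

Take $\lambda=8/3$, for which $t_1<1.4$. When $\mu\le3$, Eq. (D2) already makes the right-hand side of Eq. (D1) nonpositive.

For $\mu>3$ we use two further bounds. The Brascamp–Lieb inequality [16] bounds the variance in a density $e^{-W}$, with $W$ strictly convex, by the mean of $1/W''$. With Jensen's inequality, it gives

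$$1-\mu'\ge\frac1{2+(\mu+t_1)^2}.$$

Next, Eq. (D2) and $\mu'\le1$ imply $(Ke^{-\mu^2/2})'\ge\lambda\mu^2e^{-\mu^2/2}\mu'$. Integrating from $y=-\infty$, where $K$ and $\mu$ vanish, gives

$$Ke^{-\mu^2/2}\ge\lambda\int_0^3t^2e^{-t^2/2}dt>3.2.$$

It remains to check that $3.2\,e^{\mu^2/2}\ge(\mu^2-1)[2+(\mu+1.4)^2]$. At $\mu=3$ the two sides are about $288$ and $171$, and beyond that point the left side has the larger logarithmic derivative. Thus $f_{8/3}$ is log-concave and $\alpha_c\le(8/3)^{2/3}<2$.
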